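\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{One-dimensional fibers for cell-like maps of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every cell-like map defined on a three-manifold can be approximated by cell-like maps all of whose fibers have dimension at most one. This answers a question of Daverman. By the Baire category theorem, it is enough to move four disjoint graphs, with control in the target, so that no fiber meets all four. We do this by finding an incompressible surface on which the fibers leave only inessential traces, and then using Haken hierarchies to transfer the whole problem to a collar of that surface. No assumption is made on the singular set of the target.

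MSC 2020 Primary: 57N60, 57M30, 54B15

MSC 2020 Secondary: 57K30, 57P05, 54F45
\end{abstract}

\section{Introduction}

A compact subset of a manifold is \emph{cell-like} if it contracts to a point inside each of its neighborhoods. A proper surjection $\pi:M\to X$ from a manifold without boundary onto a metrizable space is \emph{cell-like} if all its fibers $\pi^{-1}(x)$ are. When $M$ is a surface, such a map is a limit of homeomorphisms, by a theorem going back to Moore \cite{moore}. When $M$ is a three-manifold, $X$ need not be a manifold at all, as Bing's dogbone space \cite{bing} shows. One may still ask how far the fibers, which can have any dimension up to three, may be simplified without changing $X$.

\begin{question}[Daverman \cite{daverman}]\label{question}
For which cell-like maps $\pi:M^3\to X$ are there arbitrarily close cell-like maps $M^3\to X$ whose fibers all have dimension at most one?
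\end{question}

If $X$ is a manifold, then $\pi$ can even be approximated by homeomorphisms, by Armentrout \cite{armentrout} and the Poincar\'e conjecture. If the nondegenerate fibers lie over a closed zero-dimensional set, then they can be enclosed in disjoint handlebodies (McMillan \cite{mcmillan}), and one simply squeezes these towards their spines; compare Armentrout--Lininger--Meyer \cite{alm}. Daverman \cite{daverman} treated the case in which $X$ is a manifold away from a closed embedded $1$-complex. There he obtained the stronger conclusion that the union of all nondegenerate fibers can be given embedding dimension at most one. In the same paper he studied maps which are injective on an infinite $1$-skeleton of $M$. One motivation for these questions is the problem of whether $X\times\mathbb R$ is a manifold, for which see Edwards--Miller \cite{edwardsmiller}, Pixley--Eaton \cite{pixleyeaton}, and Daverman--Row \cite{davermanrow}. Another is the recognition of three-manifolds, as in Daverman--Repov\v s \cite{davermanrepovs}. In general, however, $X$ may have no manifold points whatsoever: the example of Daverman--Walsh \cite{ghastly} does not even contain a disk.

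We show that no condition is needed in Question \ref{question}. By a \emph{graph} in a PL three-manifold we mean a compact subpolyhedron of dimension at most one.

\begin{theorem}\label{main}
Let $M$ be a three-manifold without boundary, $\pi:M\to X$ a cell-like map, and $\mathcal U$ an open cover of $X$. Then $\pi$ is $\mathcal U$-close to a cell-like map $f:M\to X$ all of whose fibers have dimension at most one. We may further arrange that:\\
\indent i.\ Every graph can be moved off any given fiber of $f$ by an arbitrarily small homeomorphism of $M$.\\
\indent ii.\ $f$ is at most three-to-one on the union of a prescribed countable family of graphs.
\end{theorem}

The bound on the dimension is best possible whenever $X$ is not a manifold. Since one-dimensional cell-like continua are tree-like \cite{casechamberlin}, we obtain the following (for the last clause, see Lemma \ref{closure}).

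\begin{corollary}
Every cell-like image of a three-manifold $M$ is the quotient of $M$ by an upper semicontinuous decomposition into points and tree-like continua. If the original fibers are cellular, then these continua may be taken cellular as well.
\end{corollary}

Theorem \ref{main} is a consequence of the following general position statement, in which $d$ is a metric on $X$.

\begin{theorem}\label{four}
Let $\pi:M^3\to X$ be cell-like, let $L_0,\ldots,L_3\subseteq M$ be pairwise disjoint graphs, and let $\delta>0$. Then there is a compactly supported homeomorphism $h$ of $M$ with $d(\pi h,\pi)<\delta$ such that no fiber of $\pi$ meets all four graphs $h(L_j)$.
\end{theorem}

\subsection{Rough outline of the proof of Theorem \ref{four}}

It is well known that maps of graphs into $X$ can be made disjoint by a small \emph{homotopy} \cite[Proposition 26.3]{book}. The difficulty is to preserve the way in which the graphs are knotted and linked in $M$.

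Since $\dim X\leq 3$, we can cover the relevant part of $M$ by four sets $A_0,\ldots,A_3$, each a disjoint union of preimages of very small compact sets. Our aim is to move $L_j$ off $A_j$, for all $j$ at once. There are two situations in which this can be done.
\begin{enumerate}
\item Suppose the graphs lie in a collar of a closed surface $F$ which is incompressible in the preimage of an open subset of $X$. Each fiber meets $F$ inside a union of disks, and by Moore's theorem we may reparametrize $F$ so that all these disks are tiny. The graphs can then step around them.
\item Suppose an arc of $L_j$ lies on an incompressible surface $S$ which meets no other part of the graphs, and $\partial S$ already misses $A_j$. Then $A_j\cap S$ lies in a union of disks, and the arc can avoid them within $S$.
\end{enumerate}
The second observation trades an arc on $S$ for the curves $\partial S$. Applied repeatedly along a hierarchy, it reduces the problem in a Haken manifold to a problem near its boundary, where the first observation applies.

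To keep control in $X$, we first arrange that the graphs have one-dimensional image. They are then covered by small ``vertex regions'' and small ``edge regions'', and $F$ is the boundary of the former. The reparametrization of $F$ disturbs the edge regions, so $F$ has to be chosen with some care; this is the content of Lemma \ref{control}.

We add two remarks. First, the Poincar\'e conjecture is used only in Theorem \ref{known}(iii), and is not needed if $M$ is an open subset of $\mathbb S^3$. Second, our results concern individual fibers and not their union, and they do not decide whether $X\times\mathbb R$ is a manifold.

\section{Tools applicable to arbitrary cell-like maps}

From now on $\pi:M\to X$ is cell-like and $M$ is a three-manifold without boundary, which we may take to be connected and PL. Surfaces and submanifolds of $M$ are PL, but homeomorphisms need not be. We use a metric $d$ on $X$ whose closed balls are compact. The \emph{size} of a set $A\subseteq M$ is the diameter of $\pi(A)$. A \emph{$\delta$-move} is a compactly supported homeomorphism $h$ of $M$ with $d(\pi h,\pi)<\delta$. A set is \emph{saturated} if it is a union of fibers.

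\begin{theorem}\label{known}
The following hold.\\
\indent i.\ \textup{(Kozlowski--Walsh \cite{kozlowskiwalsh})} $X$ is an ANR of dimension at most three.\\
\indent ii.\ \textup{(see Lacher \cite{lacher})} For open $U\subseteq X$, the map $\pi^{-1}(U)\to U$ is a proper homotopy equivalence. The preimage of an arc is cell-like.\\
\indent iii.\ \textup{(McMillan \cite{mcmillan}, with the Poincar\'e conjecture \cite{morgantian})} Every fiber has arbitrarily close neighborhoods which are orientable handlebodies.
\end{theorem}

\subsection{A complete space of maps}

As in Edwards' treatment of the Bing shrinking criterion \cite{edwards}, let $\mathcal F$ be the uniform closure of the set of maps $\pi h$, where $h$ is a compactly supported homeomorphism of $M$. This is a complete metric space, and it is preserved by precomposition with such $h$.

\begin{lemma}\label{closure}
Every $f\in\mathcal F$ is cell-like. If the fibers of $\pi$ are cellular, so are those of $f$.
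\end{lemma}

\begin{proof}
The map $f$ is proper and has dense image, so it is onto. Given neighborhoods $U\subseteq\overline U\subseteq W$ of $x$ with $\overline U$ compact and $W$ open, choose a neighborhood $V$ of $x$ such that $\pi^{-1}(V)$ contracts in $\pi^{-1}(U)$ (resp.\ lies in a ball in $\pi^{-1}(U)$). If $\pi h$ is close enough to $f$, then:
\begin{equation}
f^{-1}(x)\subseteq h^{-1}\pi^{-1}(V)\subseteq h^{-1}\pi^{-1}(U)\subseteq f^{-1}(W)
\end{equation}
Both assertions follow.
\end{proof}

\subsection{One-dimensional subsets of $X$}

\begin{lemma}\label{duality}
Let $Y\subseteq X$ be compact.\\
\indent i.\ If $\dim Y\leq 1$, then $U\setminus Y$ is connected for every connected open $U\subseteq X$.\\
\indent ii.\ If every path in $X$ can be approximated by paths missing $Y$, then $\dim Y\leq 1$.
\end{lemma}

\begin{proof}
Theorem \ref{known}(ii), duality in $\pi^{-1}(U)$, and the Vietoris--Begle theorem give:
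\begin{equation}
H_k(U,U\setminus Y)\cong\check H^{3-k}_c(U\cap Y)
\end{equation}
This holds over $\mathbb Z/2$, which proves (i). It holds over $\mathbb Z$ if $\pi^{-1}(U)$ is orientable, in particular if $U$ is small. In case (ii) the left side vanishes for $k\leq 1$ and all $U$. Thus $Y$ locally has integral cohomological dimension at most one, and so $\dim Y\leq 1$.
\end{proof}

\begin{definition}
A relatively compact open set $O\subseteq X$ is \emph{solid} if $X\setminus O$ is connected and nonempty, and $\pi^{-1}(O)$ embeds in $\mathbb S^3$ and is null-homotopic in $M$.
\end{definition}

\begin{lemma}\label{solid}
Given a compact subset of $X$, there is $\delta>0$ such that every compact $Y$ inside it with $\dim Y\leq 1$ and diameter less than $\delta$ has arbitrarily close solid neighborhoods.

If $O$ is solid, then every closed connected surface in $\pi^{-1}(O)$ bounds a unique compact region in $\pi^{-1}(O)$, which we call its \emph{inside}. The inside is irreducible, and is a ball if the surface is a sphere. Every compact three-dimensional submanifold of $\pi^{-1}(O)$ is covered by the insides of its boundary components.
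\end{lemma}

\begin{proof}
For small $\delta$, all close neighborhoods $O'$ of $Y$ satisfy every requirement except perhaps connectedness of the complement, by Theorem \ref{known}(iii). By Lemma \ref{duality}(i), the frontier of $O'$ lies in a continuum missing $Y$. Removing this continuum from $O'$ gives a solid neighborhood.

A closed connected surface in $\pi^{-1}(O)$ is null-homologous in $M$, so it separates $M$. The connected set $M\setminus\pi^{-1}(O)$ lies on one side, and the other side is the inside. It is a submanifold of $\mathbb S^3$ with connected boundary, so Alexander's theorem applies. Finally, a generic path from the interior of a compact submanifold to $M\setminus\pi^{-1}(O)$ crosses some boundary component an odd number of times.
\end{proof}

Note that the insides of disjoint surfaces are nested or disjoint.

\subsection{Inessential sets and colored graphs}

\begin{definition}
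A compact set $A$ is \emph{inessential in} a set $Q$ if it has a neighborhood $V$ such that every loop in $V\cap Q$ is null-homotopic in $Q$.
\end{definition}

If $A$ is inessential in $Q$ and $S\subseteq Q$ is $\pi_1$-injective (on each component), then $A$ is inessential in $S$.

\begin{lemma}\label{disks}
Let $S$ be a compact orientable surface with no sphere components, and let $T\subseteq\Int S$ be compact and inessential in $S$. Then $T$ lies in the interior of a finite union of disjoint disks in $\Int S$. Any graph in $S$ can be moved off $T$ by an isotopy supported in these disks.
\end{lemma}

\begin{proof}
Take a compact subsurface neighborhood of $T$ all of whose loops are null-homotopic in $S$. Each of its boundary curves bounds a disk. Each of its components lies in one of these disks, since otherwise the component and the adjacent disks would form a sphere. The maximal disks are disjoint. In each of them, the part of $T$ it contains can be isotoped into a small disk missing the graph; apply the inverse isotopy to the graph.
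\end{proof}

\begin{definition}
A \emph{colored graph} $L$ is a quadruple of disjoint (possibly empty) graphs $L_0,\ldots,L_3$; we also write $L$ for their union. It \emph{avoids} a quadruple $A=(A_0,\ldots,A_3)$ of compact sets if $L_j\cap A_j=\varnothing$ for every $j$. We say $A$ is \emph{$\rho$-fine} if each $A_j$ is a finite disjoint union of compact sets of size less than $\rho$.
\end{definition}

\section{Incompressible surfaces in saturated open sets}\label{surfaces}

In this section, $\Omega\subseteq M$ is an orientable saturated open set, and $F\subseteq\Omega$ is a closed connected orientable surface of positive genus which is $\pi_1$-injective in $\Omega$.

A fiber which meets $F$ lies in $\Omega$ and is cell-like, so it is inessential in $F$. A \emph{trace} is a component of the intersection of $F$ with a fiber. By Lemma \ref{disks}, every trace $T$ lies in the interior of a disk, so exactly one component of $F\setminus T$ is nonplanar. The complement of this component is the \emph{hull} $\hat T$. It is contained in every disk whose interior contains $T$, and it is the intersection of a nested sequence of such disks whose boundaries approach $T$. Any two hulls are nested or disjoint.

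\begin{lemma}\label{quotient}
There is a cell-like map $q:F\to F^*$ onto a surface whose fibers are the maximal hulls. It is a uniform limit of homeomorphisms. For every $\sigma>0$ there is $\rho>0$ such that every connected subset of $F$ of size less than $\rho$ has $q$-image of diameter less than $\sigma$.
\end{lemma}

\begin{proof}
Write $x\sim y$ if some hull contains both points. This is an equivalence relation. Any sequence of traces has a subsequence $T_n$ converging to a subcontinuum of a trace $T$. Every disk neighborhood of $\hat T$ then contains $T_n$, and hence $\hat T_n$, for large $n$. This shows that $\sim$ is closed. It also shows that each class is a hull: apply it to an increasing sequence of hulls whose union is dense in the class. Moore's theorem \cite[Theorem 25.1]{book} now says that the quotient map is a uniform limit of homeomorphisms. The last assertion holds because a limit of continua in $F$ whose sizes tend to zero lies in a trace.
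\end{proof}

A hull can have positive size, and we do not know how to make all hulls small. We can, however, make them small as measured by one function.

\begin{lemma}\label{control}
Suppose $\Omega$ is irreducible, and let $u:X\to\mathbb R$ be continuous. Then $F$ can be isotoped in $\Omega$ so that $u\pi$ has oscillation less than $1$ on every hull.
\end{lemma}

\begin{proof}
Choose $w:\Omega\to\mathbb R$ with $|w-5u\pi|<\frac14$ which is linear on the simplices of a triangulation and takes no integer value at a vertex. The sets $\Sigma_i=w^{-1}(i)$, $i\in\mathbb Z$, are properly embedded surfaces. The oscillation of $w$ on a fiber is less than $\frac12$. We may assume $F$ is transverse to the $\Sigma_i$.

Let $\Sigma$ be a union of some of the $\Sigma_i$, and let $K\supseteq\Sigma$ be closed in $\Omega$. A \emph{$(\Sigma,K)$-swap} replaces a disk $D\subseteq F$ with $\partial D\cap K=\varnothing$ by a disk $D'\subseteq\Omega\setminus\Sigma$ with $D'\cap F=\partial D'=\partial D$, keeping transversality. The ball bounded by $D\cup D'$ cannot contain $F$, so a swap is realized by an isotopy. It can only remove curves from $F\cap\Sigma$.

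\emph{Claim. If no $(\Sigma,K)$-swap removes a curve from $F\cap\Sigma$, then every trace of a fiber missing $K$ has hull disjoint from $\Sigma$.} Suppose not. Take a disk around the offending hull whose boundary $c$ is so close to the fiber that it is null-homotopic in $\Omega\setminus K$. The only disk in $F$ bounded by $c$ meets $\Sigma$, so $c$ is essential in $F\setminus\Sigma$. Put a null-homotopy of $c$ in general position with respect to $F$. Among the curves in the preimage of $F$, including the boundary, choose an innermost one which is essential in $F\setminus\Sigma$. Cap off the outermost curves inside it by singular disks in $F\setminus\Sigma$, pushed slightly off $F$. We get a singular disk in $\Omega\setminus\Sigma$ cut along $F$, whose boundary lies in $F\setminus K$ and is essential in $F\setminus\Sigma$. The loop theorem, in the form relative to a subsurface and a normal subgroup \cite{stallings}, gives an embedded disk $D'$ with the same properties. As $F$ is $\pi_1$-injective, $\partial D'$ bounds a disk $D\subseteq F$, and $D$ must meet $\Sigma$. Swapping $D$ for $D'$ removes a curve, which proves the claim.

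First apply the claim with $\Sigma=K=\bigcup_{i\text{ even}}\Sigma_i$. A fiber which meets an odd surface $\Sigma_i$ misses the even ones, so after finitely many swaps the hulls of its traces lie in $\{i-1<w<i+1\}$. In particular:
\begin{itemize}
\item[($\dagger$)] If $i$ is odd and $T$ is a trace of a fiber meeting $\Sigma_i$, then $\hat T$ meets no odd surface other than $\Sigma_i$.
\end{itemize}

Now let $\Sigma=\bigcup_{i\text{ odd}}\Sigma_i$ and $K=\pi^{-1}\pi(\Sigma)$. We check that $(\Sigma,K)$-swaps preserve ($\dagger$). A trace $T\subseteq K$ on the new surface misses $\partial D$, so it lies in $D'$ or in $F\setminus D$. In the first case, its hull lies in $D'$ and misses $\Sigma$. In the second case $T$ is also a trace on the old surface, and its new hull is contained in the union of its old hull and $D'$. Thus ($\dagger$) persists.

Perform such swaps until the claim applies again. Now every hull meets at most one odd surface, whether or not its trace lies in $K$. Hulls are connected, so $w$ has oscillation at most $4$ on each, and the lemma follows.
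\end{proof}

The next lemma solves our problem for graphs lying near $F$. Fix a metric on $F^*$ and a bicollar $F\times[-2,2]\subseteq\Omega$ of $F=F\times\{0\}$, and let $\bar q:F\times[-2,2]\to F^*$ be the projection followed by $q$.

\begin{lemma}\label{collar}
Let $L$ be a colored graph in $F\times[-1,1]$ and let $\eta>0$. Then there is $\rho>0$ such that for every $\rho$-fine $A$, there is a homeomorphism $b$ of $M$ satisfying:\\
\indent i.\ $b$ is supported in the bicollar and preserves both of its halves.\\
\indent ii.\ $\bar qb$ is $\eta$-close to $\bar q$.\\
\indent iii.\ $b(L)$ avoids $A$.
\end{lemma}

\begin{proof}
The homeomorphism group of $F^*$ is locally contractible \cite{edwardskirby}. So there is $\eta'>0$ such that any two homeomorphisms $F\to F^*$ within $\eta'$ of $q$ are isotopic through homeomorphisms within $\eta/3$ of $q$. Fix one such homeomorphism $q_0$, and let $L_j^*=(q_0\times\operatorname{id})(L_j)$. Choose $\sigma<\min(1,\eta/3)$ so that the sets $L_j^*$ are more than $4\sigma$ apart in $F^*\times[-2,2]$.

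A compact subset of $F^*$ with sufficiently small components lies in the interior of a finite union of disjoint disks of diameter less than $\sigma$. Hence by Lemma \ref{quotient} there are $\rho>0$ and a homeomorphism $q_1$ within $\eta'$ of $q$ such that, for every $\rho$-fine $A$, each set $T_j=q_1(A_j\cap F)$ is covered by such a family of disks $\mathcal D_j$.

For $D\in\mathcal D_j$, choose an isotopy $k^D_t$ supported in $D$ which moves the projection of $L_j^*$ off $T_j\cap D$. Choose $\chi_D:[-2,2]\to[0,1]$ equal to $1$ at all heights where $L_j^*$ meets $D\times[-2,2]$, and equal to $0$ at distance $\sigma$ or more from these heights. The homeomorphism $(x,s)\mapsto(k^D_{\chi_D(s)}(x),s)$ is supported within $2\sigma$ of $L_j^*$. As $j$ and $D$ vary, these supports are therefore disjoint. The composition $k$ of all these homeomorphisms moves each $L_j^*$ off $T_j\times[-2,2]$.

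Let $q_t$ be an isotopy from $q_0$ to $q_1$ as above, and let $\tau:[-2,2]\to[0,1]$ equal $1$ on $[-1,1]$ and $0$ at $\pm2$. Apply $q_0\times\operatorname{id}$, then $k$, and then $(x,s)\mapsto(q_{\tau(s)}^{-1}(x),s)$. This homeomorphism of the bicollar satisfies (i) and (ii), and it moves $L_j$ off $(A_j\cap F)\times[-2,2]$. To get (iii), follow it by a compression of the second coordinate which takes $[-1,1]$ close enough to $0$.
\end{proof}

\section{Separating four graphs}

\begin{proof}[Proof of Theorem \ref{four}]
Let $\Gamma$ be a connected graph of positive size which contains the colored graph $L=(L_0,\ldots,L_3)$. We are free to decrease $\delta$, and we do so whenever Lemma \ref{solid} requires it. Besides the preceding sections, we will use Lemma \ref{hierarchy}, a statement about Haken manifolds which does not involve $\pi$ and is proved at the end of the paper.

\subsection{Step 1: Reduction to the case $\dim\pi(\Gamma)\leq 1$}

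\begin{lemma}\label{arc}
For every arc $\Lambda\subseteq X$ and every $\delta>0$, there is a $2\delta$-move $h$ such that $h(\Gamma)$ misses $C=\pi^{-1}(\Lambda)$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ has size greater than $3\delta$. Choose finitely many points dividing $\Lambda$ into arcs of diameter less than $\delta$. Their fibers lie in disjoint handlebodies of size less than $\delta$. Moving $\Gamma$ off the spines and then pushing outwards is a $\delta$-move which takes $\Gamma$ off these fibers. So we may assume that $\Gamma$ has size greater than $\delta$ and that $\pi(\Gamma)\cap\Lambda$ is covered by finitely many disjoint subarcs of diameter less than $\delta$. Give these disjoint solid neighborhoods of diameter less than $\delta$. Let $\lambda$ be one of the subarcs and $O$ its neighborhood. It suffices to remove $\Gamma\cap C\cap\pi^{-1}(O)$ by a homeomorphism with compact support in $\pi^{-1}(O)$.

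Take a compact manifold neighborhood of $\pi^{-1}(\lambda)$ in $\pi^{-1}(O)$ with boundary transverse to $\Gamma$. Compress its punctured boundary in $G=\pi^{-1}(O\setminus\lambda)\setminus\Gamma$ as long as possible. Among the insides of the resulting closed surfaces, keep the maximal ones which meet $\Gamma$, and call their union $Q$. Then $Q$ is irreducible, its interior contains $\Gamma\cap\pi^{-1}(\lambda)$, and $\partial Q\setminus\Gamma$ is $\pi_1$-injective in $G$. Every component of $\partial Q$ meets $\Gamma$, since $\Gamma$ is connected and too large to lie in $Q$.

The compact set $\pi(\partial Q)\cap\Lambda$ is covered by finitely many disjoint subarcs of $\Lambda$ lying in $O\setminus\lambda$. Their preimages are cell-like subsets of $G$. Hence $C\cap\partial Q$ is inessential in $\partial Q\setminus\Gamma$, and by Lemma \ref{disks} it lies in the interior of a union $\Delta$ of disjoint disks in $\partial Q\setminus\Gamma$. Since $C$ is cell-like, a loop in $Q$ close enough to $C$ bounds a singular disk which meets $\partial Q$ only in $\Delta$. Cutting this disk off along $\Delta$ shows that $C$ is inessential in $Q$.

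Choose a bicollar of $\partial Q$ in which $\Gamma$ is vertical and $C$ lies over $\Delta$. Apply Lemma \ref{hierarchy} to $\Gamma\cap Q$, with one color and $B=\partial Q$, to get a graph $L'$ in the interior of this bicollar. An isotopy of $\partial Q$ supported near $\Delta$ moves the projection of $L'$ off $\Delta$. It gives a level-preserving homeomorphism $b$ of the bicollar, fixing $\Gamma$ and the two ends, such that $L'$ misses $b^{-1}(C)$. As $b(Q)=Q$, the set $b^{-1}(C)$ is inessential in $Q$. Lemma \ref{hierarchy} now gives $h'$ supported in $Q$ with $h'(\Gamma\cap Q)\cap b^{-1}(C)=\varnothing$, and $bh'$ is the homeomorphism we want.
\end{proof}

Choose a countable dense subset of $X$ and a countable basis of connected open sets. In each basic set, join every pair of the chosen points by an arc. Every path in $X$ can be approximated by concatenations of these countably many arcs. For each such arc $\Lambda$, the set of $f\in\mathcal F$ with $f(\Gamma)\cap\Lambda=\varnothing$ is open. It is dense near $\pi$, by Lemma \ref{arc} applied to the members of $\mathcal F$. By the Baire category theorem and Lemma \ref{duality}(ii), there are maps $f\in\mathcal F$ arbitrarily close to $\pi$ with $\dim f(\Gamma)\leq 1$.

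The condition $\bigcap_jf(L_j)=\varnothing$ is open in $\mathcal F$. So if it holds for some $fh\in\mathcal F$, then it holds for nearby maps of the form $\pi h'$. It therefore suffices to prove the theorem for $f$ in place of $\pi$. From now on we assume that $Y=\pi(\Gamma)$ has dimension at most one. We will produce a $3\delta$-move.

\subsection{Step 2: The vertex regions}

There is a nonempty compact zero-dimensional set $Z\subseteq Y$ such that $Y\setminus Z$ is a finite disjoint union of relatively open sets $Y_e$ of diameter less than $\delta$. Cover $Z$ by finitely many disjoint connected open sets $W_v\subseteq X$ of diameter less than $\delta$, each meeting $Z$.

No point separates $W_v$, by Lemma \ref{duality}(i), so $W_v$ contains a simple closed curve $J_v$. By adding a null sequence of arcs to $J_v\cup(Z\cap W_v)$, we get a one-dimensional continuum in $W_v$. Being one-dimensional, this continuum retracts onto the circle $J_v$, and hence so does some neighborhood of it. Choose a solid neighborhood $U_v\subseteq W_v$ of the continuum which retracts onto $J_v$, and then a compact connected neighborhood $C_v\subseteq U_v$ of the continuum. Define:
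\begin{equation}
\Omega_v=\pi^{-1}(U_v\setminus C_v)
\end{equation}
We now use an incompressible surface in $\Omega_v$ as a substitute for the boundary of the wild set $\pi^{-1}(C_v)$, a technique which appears in Pardon \cite{pardon}.

\begin{lemma}\label{shell}
The manifold $\Omega_v$ is irreducible. It contains a closed connected $\pi_1$-injective surface $F_v$ of positive genus whose inside contains $\pi^{-1}(C_v)$.
\end{lemma}

\begin{proof}
No ball in $\pi^{-1}(U_v)$ contains $\pi^{-1}(C_v)$, since otherwise $J_v$ would be null-homotopic in $U_v$ by Theorem \ref{known}(ii). As $\pi^{-1}(C_v)$ is connected, the inside of any sphere in $\Omega_v$ thus lies in $\Omega_v$. By Lemma \ref{solid}, some closed connected surface in $\Omega_v$ has $\pi^{-1}(C_v)$ inside it. Let $F_v$ be one of least genus; it is not a sphere. A compression would produce a surface of smaller genus which still separates $\pi^{-1}(C_v)$ from $M\setminus\pi^{-1}(U_v)$. So $F_v$ is $\pi_1$-injective by the loop theorem.
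\end{proof}

The sets $K_e=Y_e\setminus\bigcup_v\Int C_v$ are compact and disjoint. Give them disjoint solid neighborhoods $O_e$ of diameter less than $\delta$ which miss $Z$. Choose a continuous $u:X\to[0,20]$ equal to $0$ on $\bigcup_eK_e$ and to $20$ outside $\bigcup_eO_e$. We also write $u$ for $u\pi$.

Isotope each $F_v$ as in Lemma \ref{control}, and let $R_v$ be its inside. Define:
\begin{equation}
F=\bigcup_vF_v,\qquad R=\bigcup_vR_v,\qquad M_1=M\setminus\Int R
\end{equation}
We apply Lemmas \ref{quotient} and \ref{collar} to $F$ one component at a time. By compactness, there is $\eta>0$ such that $u$ has oscillation less than $1$ on the $q$-preimage of any set of diameter at most $\eta$. Fix a bicollar $F\times[-2,2]\subseteq\bigcup_v\Omega_v$ such that $u$ has oscillation less than $\frac12$ on each segment $\{x\}\times[-2,2]$. Then every $b$ satisfying (i) and (ii) of Lemma \ref{collar} has the properties:
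\begin{equation}\label{bprops}
b(R)=R,\qquad b(M_1)=M_1,\qquad|u\circ b-u|<2
\end{equation}

\subsection{Step 3: The edge regions}

Note that $\Gamma$ meets $R$, and that $u=0$ on $\Gamma\cap M_1$. Start with a compact three-dimensional submanifold of $M_1$ which contains $M_1\cap\{u\leq 9\}$ and lies in $\{u<11\}$, and whose frontier in $M_1$ is a properly embedded surface in $\{9<u<11\}$. Compress this frontier as long as possible within:
\begin{equation}
N=M_1\cap\{0<u<20\}
\end{equation}
We take the boundary of each compressing disk to miss the disks introduced earlier.

Any closed connected surface in $\pi^{-1}(O_e)\setminus R$ has inside disjoint from $R$. Indeed, each $R_v$ is connected, and it is not contained in $\pi^{-1}(O_e)$ because it contains a fiber over $Z$. Add to our submanifold the insides of all closed components of its frontier, and then discard all components which miss $F$. The discarded components miss $\Gamma$, since $\Gamma$ is connected, meets $R$, and misses the frontier.

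Call the resulting manifold $Q$, let $\Phi$ be its frontier in $M_1$, and let $B=Q\cap F$. Then $\partial Q=B\cup\Phi$, and:\\
\indent i.\ $\Gamma\cap M_1\subseteq Q\setminus\Phi$, and each component of $Q$ lies in some $\pi^{-1}(O_e)$.\\
\indent ii.\ $\Phi$ has no closed components and is $\pi_1$-injective in $N$.\\
\indent iii.\ $\Phi$ is the union of a compact subsurface $\Phi_0\subseteq\{9<u<11\}$ and finitely many disjoint disks.\\
\indent iv.\ $Q$ is irreducible.\\
For (iv), observe that the inside of a sphere in $\Int Q$ is a ball missing $R$. It misses $\Phi$, since every component of $\Phi$ reaches $F$, and so it lies in $Q$.

Fix collars of $\partial R$ in $R$ and of $\partial Q$ in $Q$. Take them so thin that the first collar and $B\times[0,1]$ lie in $F\times[-1,1]$, that $\Phi\times[0,1]\subseteq N$, and that $\Phi_0\times[0,1]\subseteq\{9<u<11\}$.

\subsection{Step 4: Loops of small size}

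\begin{lemma}\label{smallloops}
There is $\rho>0$ such that if $A$ is $\rho$-fine and $b$ satisfies (i) and (ii) of Lemma \ref{collar}, then each $b^{-1}(A_j)$ is inessential in $R$, in $Q$, and in $\Phi\times[0,1]$.
\end{lemma}

\begin{proof}
Let $P$ be the compact set $R\cup Q\cup(F\times[-2,2])$. It is preserved by every such $b$. By Lemma \ref{quotient}, there is $\rho'>0$ such that each loop in $F$ of size less than $\rho'$ lies in the $q$-preimage of an open disk of diameter at most $\eta$. This preimage is contractible, and $u$ has oscillation less than $1$ on it. Take $\rho'$ so small that $u$ also has oscillation less than $1$ on every set of size less than $\rho'$. Since the fibers are cell-like, there is $\rho>0$ such that every loop in $P$ of size less than $\rho$ bounds a singular disk in $M$ of size less than $\rho'$.

If such a loop lies in $R$ (resp.\ $M_1$), then we can cut its disk off along $F$, refilling the outermost curves of intersection within $F$. We obtain a singular disk in $R$ (resp.\ $M_1$) on which $u$ has oscillation less than $3$.

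Now $b^{-1}(A_j)$ has a neighborhood $V$ such that $b(\gamma)$ has size less than $\rho$ for every loop $\gamma$ in $V$. Apply the preceding paragraph to $b(\gamma)$, and pull the disk back using (\ref{bprops}). If $\gamma$ lies in $R$, we find that it is null-homotopic in $R$. If $\gamma$ lies in $Q$, we find that it bounds a singular disk in $M_1$ on which $u$ has oscillation less than $7$. Call such a disk \emph{narrow}.

A loop in $\Phi\times[0,1]$ which bounds a narrow disk is null-homotopic in $\Phi\times[0,1]$. If the loop misses $\Phi_0\times[0,1]$, this follows from Step 3(iii). Otherwise the disk lies in $M_1\cap\{2<u<18\}\subseteq N$, and it follows from Step 3(ii).

Finally, suppose a loop in $Q$ bounds a narrow disk, and put the disk in general position with respect to $\Phi$. Each curve of intersection bounds a narrow subdisk, so it is null-homotopic in $\Phi$. Cutting the disk off along $\Phi$ shows that the loop is null-homotopic in $Q$.
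\end{proof}

\subsection{Step 5: Moving the graphs}

We have $L\subseteq R\cup Q$. Apply Lemma \ref{hierarchy} to $L\cap R$ in $R$, with all of $\partial R$ in the role of $B$, and to $L\cap Q$ in $Q$. The two resulting colored graphs agree with $L$ on $F$, so their union $L'$ is a colored graph in $F\times[-1,1]$. It is important that $L'$ is fixed before $A$ is chosen.

Take $\rho$ small enough for Lemma \ref{smallloops}, and for Lemma \ref{collar} applied to $L'$ and $\eta$. Since $\dim X\leq 3$, the compact set $\pi(R\cup Q\cup(F\times[-2,2]))$ is a union of four sets, each a finite disjoint union of compact sets of diameter less than $\rho$. Let $A_0,\ldots,A_3$ be their preimages.

Lemma \ref{collar} gives $b$ such that $L'$ avoids $b^{-1}(A)$. By Lemmas \ref{smallloops} and \ref{hierarchy}, there are homeomorphisms $h_R$ of $R$ and $h_Q$ of $Q$, fixing the boundaries and extended by the identity, such that $h_Rh_Q(L)$ avoids $b^{-1}(A)$. Let $h=bh_Rh_Q$. Each factor is a $\delta$-move, because the sets $U_v$ and $O_e$ have diameter less than $\delta$. A fiber which meets $h(L)$ is contained in some $A_j$, and it therefore misses $h(L_j)$. This proves Theorem \ref{four}.
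\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose the metric $d$ so that its unit balls refine $\mathcal U$. Enlarge the prescribed countable family of graphs as follows. For every finite subcomplex of the $1$-skeleton of an iterated barycentric subdivision of $M$, and for every $m\geq 1$, add four disjoint images of it under PL homeomorphisms of $M$ within $1/m$ of the identity.

Let $\mathcal E$ be the countable set of all closed simplices of all iterated barycentric subdivisions of the graphs in this family. For any four disjoint members $e_0,\ldots,e_3$ of $\mathcal E$, consider:
\begin{equation}
\left\{f\in\mathcal F\bigm|f(e_0)\cap f(e_1)\cap f(e_2)\cap f(e_3)=\varnothing\right\}
\end{equation}
This set is open, and it is dense by Theorem \ref{four} and Lemma \ref{closure}. Choose $f$ in the intersection of all these sets with $d(f,\pi)<1$. Then $f$ is cell-like and $\mathcal U$-close to $\pi$. Any four distinct points of our graphs lie in four disjoint members of $\mathcal E$, which gives (ii).

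In particular, a given fiber of $f$ misses one graph from each of the quadruples added above. Any graph can be moved off the dual $1$-skeleton of a fine subdivision. It can then be pushed into an arbitrarily thin neighborhood of the $1$-skeleton, by a homeomorphism which moves points no further than the mesh. This gives (i). Applying (i) to PL paths, and Lemma \ref{duality}(ii) to the identity map of $M$, we see that the fiber has dimension at most one.
\end{proof}

\section{Colored graphs in Haken manifolds}

\begin{lemma}\label{hierarchy}
Let $Q$ be a compact orientable irreducible three-manifold with no closed components, and let $\partial Q\times[0,1]$ be a collar. Suppose $\partial Q=B\cup\Phi$, where $B$ and $\Phi$ are subsurfaces meeting along their common boundary and $\Phi$ (possibly empty) has no closed components. Let $L$ be a colored graph in $Q\setminus\Phi$. Then there is a colored graph $L'\subseteq B\times[0,1]$, agreeing with $L$ on $\partial Q$, with the following property.

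Suppose $L'$ avoids $A$, and each $A_j$ is inessential both in $Q$ and in $\Phi\times[0,1]$. Then there is a homeomorphism $h$ of $Q$, fixing $\partial Q$, such that $h(L)$ avoids $A$.
\end{lemma}

We use the existence of Haken hierarchies in the form given by Waldhausen \cite[Theorem 1.2]{waldhausen}: a compact orientable irreducible three-manifold with nonempty boundary can be reduced to balls by cutting successively along finitely many connected two-sided incompressible surfaces with nonempty boundary.

\begin{proof}
Let $N_0=B\times[0,1]$ and $N_1=\partial Q\times[0,1]$. Take a hierarchy for the complement of the collar, and add product neighborhoods of its surfaces one at a time. We get submanifolds:
\begin{equation}
N_0\subseteq N_1\subseteq\cdots\subseteq N_n\subseteq Q,\qquad N_k=N_{k-1}\cup_{\partial S_k\times[0,1]}(S_k\times[0,1])
\end{equation}
Here $S_1=\Phi$, no $S_k$ has a closed component, $S_k$ is $\pi_1$-injective in $Q$ for $k\geq 2$, and $Q\setminus N_n$ is a union of open balls. We can isotope $L$ out of these balls. So it suffices to prove the lemma for colored graphs in $N_k\setminus\Phi$, which we do by induction on $k$. For $k=0$, take $L'=L$ and $h=\operatorname{id}$.

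Let $k\geq 1$ and write $S=S_k$. Choose disjoint proper arcs which cut each component of $S$ into a disk. They divide $S\times[0,1]$ into $1$-handles and $2$-handles attached to $N_{k-1}$, each a product with $[0,1]$. Push $L$ off the frontier of $N_k$, make it miss the cocores of the $2$-handles (which are arcs), and push it out of these handles. Next make $L$ cross the cocores of the $1$-handles transversally, at points of distinct heights in $(0,1)$, and stretch a thin neighborhood of each cocore over its whole handle. These isotopies fix $\partial Q$ and do not depend on $A$. So we may assume that $L\cap(S\times[0,1])$ consists of proper arcs $a_i\subseteq S\times\{s_i\}$ lying at distinct heights $s_i\in(0,1)$. Define:
\begin{equation}
L^-=(L\cap N_{k-1})\cup\bigcup_i(\partial S\times\{s_i\})
\end{equation}
where $\partial S\times\{s_i\}$ receives the color of $a_i$. These curves meet $L$ only at the ends of $a_i$, so $L^-$ is a colored graph in $N_{k-1}\setminus\Phi$. It agrees with $L$ on $\partial Q$. Let $L'$ be the colored graph which the induction hypothesis assigns to $L^-$.

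Suppose $A$ is as in the statement. By induction there is a homeomorphism $h^-$ of $Q$, fixing $\partial Q$, such that $L^-$ avoids $A^-=(h^-)^{-1}(A)$. Each $A^-_j$ is inessential in each level $S\times\{s_i\}$. For $k=1$, this holds because $h^-=\operatorname{id}$ and $A_j$ is inessential in $\Phi\times[0,1]$. For $k\geq 2$, it holds because $A_j^-$ is inessential in $Q$ and $S$ is $\pi_1$-injective.

If $a_i$ has color $j$, then $A_j^-$ misses $\partial S\times\{s_i\}$. By Lemma \ref{disks}, an isotopy of $S\times\{s_i\}$ fixing the boundary moves $a_i$ off $A_j^-$. Taper these isotopies over disjoint thin slabs around the levels $s_i$. We get a homeomorphism $h^+$ of $Q$ which fixes $N_{k-1}\cup\partial Q$, such that $h^+(L)$ avoids $A^-$. Then $h=h^-h^+$ has the required property.
\end{proof}

\end{document}
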